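\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\oD}{\overline{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bf Riemann-Hilbert approach for the NLSLab equation with nonzero boundary conditions: arbitrary spectrum and the exact threshold of convective instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation in laboratory coordinates (NLSLab equation) on a unit background. We ask for which group velocities $c\ge0$ the solution returns to the background at a fixed position. The poles may have any number and any order, and spectral singularities are allowed. In the direct problem, we show that a return forces the scattering coefficient $s_{12}$ to vanish on one bank of the branch cut when $c<4\sqrt2$, and to continue meromorphically into an explicit lobe when $c\ge4\sqrt2$. In the inverse problem, we regularize the Riemann-Hilbert problem and prove converse statements. Two criteria follow. A Schwartz perturbation returns for one $c<4\sqrt2$ if and only if it returns for almost every $c$, and this happens exactly when $s_{12}$ vanishes on that bank. A perturbation that decays exponentially upstream, at any rate, has a critical velocity $V$ which is read off from $s_{12}$: it returns for almost every $c>V$ and for no $c<V$. Among data that decay exponentially at both ends, $V=0$ characterizes the multi-pole soliton solutions.

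\medskip\noindent\emph{Key words:} NLSLab equation; Nonzero boundary conditions; Riemann-Hilbert problem; Poles of arbitrary order; Spectral singularities; Convective and absolute instability.
\end{abstract}

\section{Introduction}

The inverse scattering transform (IST) for the focusing nonlinear Schr\"odinger (NLS) equation with nonzero boundary conditions (NZBCs) was developed by Biondini and Kova\v{c}i\v{c} \cite{BK}. Pichler and Biondini added double poles \cite{PB}. In a laboratory frame the equation contains a transport term \cite{LBK}, and the problem with NZBCs reads
\begin{equation}\label{nls}
iu_t+icu_x-u_{xx}-2(|u|^2-u_0^2)u=0,\qquad \lim_{x\to\pm\infty}u(x,t)=u_\pm,\qquad |u_\pm|=u_0>0 .
\end{equation}
Mao and Tian \cite{MT} formulated the Riemann-Hilbert problem (RHP) for this NLSLab equation. They assumed finitely many simple or double poles and no spectral singularities, obtained the reflectionless solutions, and studied the influence of $c$ graphically. Poles of higher order were later treated in \cite{YTL}. The robust IST of Bilman and Miller \cite{BiM} represents the solution whatever the poles and spectral singularities are.

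The background is modulationally unstable, and the transport term competes with this instability. Either the growing disturbance is carried away from the observer (convective instability), or it stays (absolute instability). For linear equations the alternative is decided by the criterion of Briggs \cite{Br}. For the nonlinear equation, Biondini and Fagerstrom \cite{BF} traced the instability to the branch cut of the spectrum. Biondini and Mantzavinos \cite{BM} then computed the long-time asymptotics. In our notation they found a plane wave for $|c|>4\sqrt2u_0$ and an elliptic wave for $0<|c|<4\sqrt2u_0$. Their analysis requires exponential decay and excludes eigenvalues and spectral singularities. One pair of eigenvalues was admitted in \cite{BLM}. The transition near $|c|=4\sqrt2u_0$ was recently resolved in \cite{ZGW}, assuming $e^{\pm u_0x}(u-u_\pm)\in L^1(\R_\pm)$ and again no eigenvalues or spectral singularities. The study \cite{CLBT} shows that the tails of the perturbation also affect the outcome. These works give sufficient conditions for each behavior. To our knowledge, no necessary and sufficient condition for a return to the background has been given.

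In this work we give such conditions, with no hypothesis on the spectrum. By scaling we take $u_0=1$, and by the reflection $x\to-x$ we take $c\ge0$, so that $x=-\infty$ is the upstream end. Put
\[
c_*=4\sqrt2 .
\]
Throughout, the datum $u(\cdot,0)$ is smooth, and $u(\cdot,0)-u_\pm$ and all its derivatives decay faster than every power of $|x|$ as $x\to\pm\infty$. We call such a datum a \emph{Schwartz datum}. We keep it fixed and vary $c$. We say that $u$ \emph{relaxes weakly} if, on \emph{some} interval $I$ of positive length,
\begin{equation}\label{weak}
\inf_{|w|=1}\ \sup_{x\in I}|u(x,t)-w|\to0,\qquad t\to+\infty .
\end{equation}
We say that $u$ \emph{relaxes} if, on \emph{every} compact interval $I$,
\begin{equation}\label{strong}
\sup_{x\in I}\Big(\big||u(x,t)|-1\big|+|u_x(x,t)|\Big)\to0,\qquad t\to+\infty .
\end{equation}
Clearly \eqref{strong} implies \eqref{weak}. Our necessary conditions use only \eqref{weak}, and our sufficient conditions give \eqref{strong}.

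The main results are Theorems \ref{t:all} and \ref{t:V}. The first identifies all Schwartz data that relax for some $c<c_*$. The second assigns an exact critical velocity to each datum with an exponentially decaying upstream tail. As a consequence, the reflectionless solutions of \cite{MT} and their analogues of higher order are the only exponentially localized solutions that escape absolute instability below $c_*$.

Several of our tools have known origins. The necessary condition is a version of the global relation of Fokas \cite{Fo}; restrictions on asymptotic boundary values were drawn from that relation in \cite{LF}. In the converse we use the entire fundamental solution as in \cite{BiM}, and non-analytic extensions as in \cite{MM}. In place of the steepest descent method we show that every limit as $t\to\infty$ is reflectionless, an idea that goes back to Remling's work on Jacobi matrices \cite{Re}.

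Equation \eqref{nls} with $u_0=1$ has the Lax pair \cite{MT}
\begin{equation}\label{lax}
\phi_x=X\phi,\quad \phi_t=T\phi,\qquad X=-i\kappa\sigma_3+U,\quad T=-(2\kappa+c)X+i(U_x+U^2+1)\sigma_3,
\end{equation}
where
\[
U=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\begin{rem}
We write $*$ for complex conjugation and $\dagger$ for the Hermitian adjoint. For $y=(y_1,y_2)^T$ we put $y^\sharp=(-y_2^*,y_1^*)^T$. Then $y^\sharp\perp y$, $\det(y,y^\sharp)=|y|^2$, and $\sharp$ commutes with $SU(2)$. The letter $C$ denotes constants that may depend on the datum, on $c$ and on $I$, but not on $t$.
\end{rem}

The paper is arranged as follows. Section 2 recalls the direct scattering problem. Section 3 derives the necessary conditions. Section 4 regularizes the RHP and proves the sufficient conditions. Section 5 contains the two criteria and their consequences for soliton solutions. The last section discusses what remains open.

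\section{Direct scattering problem}

We first note that the solution is global. Athanassoulis \cite[Theorem 1]{At} proved that $iw_t+w_{xx}+2(|w|^2-1)w=0$ has a unique solution in $C(\R;X^1)$ for every datum in $X^1=\{w\in L^\infty:w_x\in L^2\}$. Then $u(x,t)=w(x-ct,-t)$ solves \eqref{nls}. Since $u$ is bounded on bounded time intervals, the usual weighted energy estimates show that $u$ is smooth and remains a Schwartz datum, locally uniformly in $t$.

\subsection{Preliminaries: uniformization coordinate and velocity function}

We use the variables
\[
\kappa=\tfrac12(z-z^{-1}),\quad \lambda=\tfrac12(z+z^{-1}),\quad \gamma=1+z^{-2},\quad \omega=\lambda(2\kappa+c),\quad \theta=-\lambda x+\omega t .
\]
The involution $z\mapsto-1/z$ fixes $\kappa$ and changes the signs of $\lambda$, $\omega$ and $\theta$. The domain
\[
D=\{z:\im z>0,\ |z|>1\}
\]
is mapped conformally by $\kappa$ onto $\C^+\setminus(0,i]$. Its boundary consists of $\R_1=\{z\in\R:|z|\ge1\}$ and the semicircle $\Gamma=\{e^{i\eta}:0\le\eta\le\pi\}$. The two open banks of the cut correspond to
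\[
\Gamma_+=\{e^{i\eta}:0<\eta<\pi/2\},\qquad \Gamma_-=\{e^{i\eta}:\pi/2<\eta<\pi\},
\]
which are exchanged by the involution. On $\Gamma$ we have $\im\omega=\sin2\eta$, so $e^{2i\theta}$ grows in time on $\Gamma_-$.

For $z=re^{i\eta}\in\oD\setminus\Gamma$ put $\xi=r-1/r$. A direct calculation gives
\begin{equation}\label{vel}
\im\lambda=\tfrac12\xi\sin\eta,\qquad \im\omega=(c-v(z))\im\lambda,\qquad v(z)=-2\Big(\xi+\frac2\xi\Big)\cos\eta .
\end{equation}
For fixed $\xi$ the function $v$ increases with $\eta$. The minimum of $2(\xi+2/\xi)$ is $c_*$, attained at $\xi=\sqrt2$. This gives the following picture in $D$.
\begin{itemize}
\item The set $\{v<c\}$ is connected and contains the sector $0<\eta<\pi/2$.
\item If $c<c_*$, the set $\{v>c\}$ is connected and adjoins $\Gamma_-$.
\item If $c\ge c_*$, the set $\{v>c\}$ has two components. One is the \emph{lobe}
\begin{equation}\label{lobe}
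\Omega_c=\{z\in D:\ v(z)>c,\ \xi<\sqrt2\},
\end{equation}
which adjoins $\Gamma_-$. The other, $\Omega_c'$, is unbounded. Their closures are disjoint if $c>c_*$.
\end{itemize}
Moreover $\overline{\Omega_c}\subset\Omega_{c'}\cup\partial D$ for $c_*\le c'<c$, and $\sup_{\Omega_c}\im\lambda\to0$ as $c\to\infty$.

\subsection{Jost solutions and scattering matrix}

Let $\Psi(x,t,\kappa)$ be the matrix solution of \eqref{lax} with $\Psi(0,0,\kappa)=I$. It is entire in $\kappa$ and has determinant $1$. For real $\kappa$ both $X$ and $T$ are anti-Hermitian, so $\Psi\in SU(2)$.

Let $\Sigma$ be the union of $\R\setminus\{0\}$ and the unit circle. For $z\in\Sigma$ the Jost solutions $\phi_\pm=(\phi_{\pm,1},\phi_{\pm,2})$ of \eqref{lax} and the scattering matrix $S=(s_{jk})$ are defined by
\[
\phi_\pm=\big(E_\pm+o(1)\big)e^{i\theta\sigma_3}\ \ (x\to\pm\infty),\qquad E_\pm=I-\frac iz\sigma_3U_\pm,\qquad \phi_+=\phi_-S\ \ (z\ne\pm i).
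\]
A superscript $0$ denotes the value at $x=t=0$. Thus $\phi_\pm=\Psi\phi_\pm^0$, and neither $\phi_\pm^0$ nor $S$ depends on $c$. We put
\[
F=\phi_{-,1}e^{-i\theta},\qquad G=\phi_{+,2}e^{i\theta}.
\]
The next theorem collects standard facts; see \cite{BK,FT,BM}.

\begin{thm}\label{t:jost}
For a Schwartz datum the following hold.
\begin{enumerate}
\item[(1)] $F$ and $G$ are holomorphic in $D$, smooth on $\oD$, and never zero. As $z\to\infty$ in $\oD$ they have asymptotic expansions in powers of $1/z$, which may be differentiated in $x$, with leading terms $(1,0)^T$ and $(0,1)^T$. The function $a=\det(F,G)=\gamma s_{22}$ is independent of $x,t$ and tends to $1$ at infinity.
\item[(2)] On $\partial D$ we have $\det\phi_-=\gamma$ and
\begin{equation}\label{scat}
\gamma s_{12}=\det(\phi_{+,2},\phi_{-,2}),\qquad \gamma\phi_{+,2}=\gamma s_{12}\,\phi_{-,1}+a\,\phi_{-,2}.
\end{equation}
The function $\gamma s_{12}$ is smooth on $\Gamma$ and decays faster than every power on $\R_1$.
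\item[(3)] On $\R_1$ we have $\phi_{-,2}=\phi_{-,1}^\sharp$ and $|F|^2=|G|^2=\gamma\le2$. On $\Sigma$,
\begin{equation}\label{sym}
\phi_{-,2}(z)=\nu(z)\,\phi_{-,1}(-1/z),\qquad \nu(z)=-iu_-/z ,
\end{equation}
and, for $z\ne\pm i$,
\begin{equation}\label{symS}
\det S=1,\qquad s_{11}(z)=\frac{u_-}{u_+}s_{22}(-1/z)=s_{22}(z^*)^*,\qquad s_{21}(z)=\frac{u_+^*}{u_-}s_{12}(-1/z).
\end{equation}
\item[(4)] Suppose that, for some $\alpha>0$,
\begin{equation}\label{exp}
u(x,0)-u_-=O(e^{\alpha x}),\qquad x\to-\infty .
\end{equation}
Then $\phi_-^0$ is holomorphic in $\{z\neq0:|\im\lambda|<\alpha/2\}$. Hence $\det\phi_-^0=\gamma$ and \eqref{scat} extend to $\mathcal S_\alpha=\{z\in\oD:\im\lambda<\alpha/2\}$. The analogous statement holds for $\phi_+^0$ under exponential decay at $+\infty$.
\end{enumerate}
\end{thm}

Smoothness includes the branch point $z=i$. Indeed, the Volterra equation for $F$ has the kernel $e^{(x-y)(X_-+i\lambda)}$, where $X_-=-i\kappa\sigma_3+U_-$. This kernel is regular at $z=i$, and it and its $z$-derivatives grow at most polynomially in $x-y\ge0$.

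We make no assumption on the zeros of $a$. Since $a\not\equiv0$, its zeros in $D$ are countable and its zeros on $\partial D$ have measure zero. So $a$ has no zero on almost every circle with a given center.

\section{Direct scattering problem: relaxing solutions}

In this section we assume \eqref{weak}, with $I=[x_0,x_1]$, and deduce restrictions on $s_{12}$.

\subsection{The time part of the Lax pair}

Let $\mathcal O=\{\kappa\in\C:\im\omega\ne0\}$. This set does not depend on the sign of $\lambda$, and it contains the open cut $(0,i)$.

\begin{thm}\label{t:dich}
Assume \eqref{weak}. On each compact set of $\kappa$ we have $\|\Psi(x_0,t,\kappa)\|\le Ce^{Ct}$ for $t\ge0$. For $\kappa\in\mathcal O$ the space
\[
L(\kappa)=\{y\in\C^2:\ \Psi(x_0,t,\kappa)y\to0\ \text{as }t\to+\infty\}
\]
is a line, and it depends holomorphically on $\kappa$.
\end{thm}

\begin{proof}[Proof:]
Take $\chi\in C_c^\infty(x_0,x_1)$ with $\int\chi=1$, and put $m(t)=\int\chi u\,dx$. By \eqref{weak}, $|m|\to1$. For large $t$ write $m=|m|e^{i\varphi(t)}$ with $\varphi$ smooth. Then $\hat u=e^{-i\varphi}u\to1$ uniformly on $I$. By \eqref{nls},
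\[
m'=\int\big(c\chi'u-i\chi''u-2i\chi(|u|^2-1)u\big)\,dx\to0,
\]
because $\int\chi'=\int\chi''=0$. Hence $\varphi'\to0$.

Let $U_0,X_0$ be the matrices $U,X$ for $u\equiv1$, and let $T_0=-(2\kappa+c)X_0$. Let $\hat U$ be the matrix $U$ for $\hat u$. Below, $o(1)$ denotes matrices that are holomorphic in $\kappa$ and tend to zero as $t\to\infty$, uniformly on $I$ and locally uniformly in $\kappa$. If $\phi$ solves \eqref{lax}, then $\hat\phi=e^{-i\varphi\sigma_3/2}\phi$ satisfies
\begin{equation}\label{hat}
\hat\phi_x=(X_0+o(1))\hat\phi,\qquad \hat\phi_t=\big(T_0+i(\hat U-U_0)_x\sigma_3+o(1)\big)\hat\phi .
\end{equation}
By the first equation, $\hat\phi(x,t)=(e^{(x-x_0)X_0}+o(1))\hat\phi(x_0,t)$. Therefore
\[
Y(t):=\int\chi(x)e^{-(x-x_0)X_0}\hat\phi(x,t)\,dx=(I+o(1))\hat\phi(x_0,t).
\]
Differentiate $Y$ by means of the second equation. Integrate the term with $(\hat U-U_0)_x$ by parts, and use the first equation for $\hat\phi_x$. Since $T_0$ commutes with $X_0$, we obtain
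\[
Y'=(T_0+R(t,\kappa))Y,\qquad R=o(1).
\]
The growth bound follows from Gronwall's inequality.

The eigenvalues of $T_0$ are $\pm i\omega$. On a small disc in $\mathcal O$, a holomorphic change of basis turns $T_0$ into $\operatorname{diag}(\tau,-\tau)$ with $\operatorname{Re}\tau\ge\delta>0$. In this basis consider
\[
Y_1(t)=-\int_t^\infty e^{\tau(t-s)}(RY)_1\,ds,\qquad Y_2(t)=e^{-\tau(t-t_1)}+\int_{t_1}^te^{-\tau(t-s)}(RY)_2\,ds .
\]
For large $t_1$ this is a contraction in the norm $\sup_{t\ge t_1}e^{\delta t/2}|Y(t)|$. Its solution decays, is holomorphic in $\kappa$, and is nonzero because $Y_2(t_1)=1$. Two independent solutions cannot both decay, since $\det\Psi=1$.
\end{proof}

\subsection{Continuation of the scattering coefficient}

We say that $s_{12}$ \emph{continues to $\Omega_c$} if some meromorphic function in $\Omega_c$ has the limit $s_{12}(z)$ at every $z\in\Gamma_-$. Such a function is unique.

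\begin{thm}\label{t:nec}
Let the solution with a Schwartz datum relax weakly.
\begin{enumerate}
\item[(1)] If $0\le c<c_*$, then $s_{12}=0$ on $\Gamma_-$.
\item[(2)] If $c\ge c_*$, then $s_{12}$ continues to $\Omega_c$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof:]
By Theorem \ref{t:dich}, $F(x_0,t,\cdot)$ and $G(x_0,t,\cdot)$ are bounded by $Ce^{C_1t}$ on $\Gamma$. They are bounded by $\sqrt2$ on $\R_1$ and have limits at infinity. The maximum principle gives
\[
|F(x_0,t,z)|+|G(x_0,t,z)|\le Ce^{C_1t},\qquad z\in\oD,
\]
with $C_1$ independent of $z$. Hence $\phi_{-,1}=Fe^{i\theta}$ decays in time where $\im\omega>C_1$, and $\phi_{+,2}=Ge^{-i\theta}$ decays where $\im\omega<-C_1$. Both are nonempty unbounded open subsets of $D$. The identity theorem now gives
\begin{equation}\label{L1}
\phi^0_{-,1}(z)\in L(\kappa)\quad\text{on }D\cap\{v<c\},
\end{equation}
\begin{equation}\label{L2}
\phi^0_{+,2}(z)\in L(\kappa)\quad\text{on the unbounded component of }D\cap\{v>c\}.
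\end{equation}

The line $L$ is holomorphic across the open cut. By continuity, \eqref{L1} holds on $\Gamma_+$. The involution preserves $\kappa$ and exchanges $\Gamma_\pm$, so \eqref{sym} yields
\begin{equation}\label{L3}
\phi^0_{-,2}(z)\in L(\kappa),\qquad z\in\Gamma_- .
\end{equation}

If $c<c_*$, then \eqref{L2} also extends to $\Gamma_-$. There $\phi^0_{+,2}$ and $\phi^0_{-,2}$ are parallel, and $s_{12}=0$ by \eqref{scat}.

If $c\ge c_*$, let $\ell$ be a local holomorphic vector spanning $L$, and consider
\[
\frac{\det(\phi^0_{+,2},\ell)}{\det(\phi^0_{-,1},\ell)}\qquad\text{on }\Omega_c\cup\Gamma_- .
\]
The quotient does not depend on the choice of $\ell$. On $\Gamma_-$, by \eqref{L3} and Theorem \ref{t:jost}(2), its denominator is nonzero and its value is $s_{12}$. It is therefore the required meromorphic function.
\end{proof}

\section{Inverse scattering problem: arbitrary poles and spectral singularities}

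We turn to the converse. In this section $c\ge0$ is fixed, and one of the following is assumed.
\begin{enumerate}
\item[(A)] $s_{12}=0$ on $\Gamma_-$.
\item[(B)] The datum satisfies \eqref{exp}, and $s_{12}$ continues to $\Omega_{c'}$ for some $c'$ with $c_*\le c'<c$.
\end{enumerate}

\subsection{Riemann-Hilbert problem}

In $D$ the RHP of \cite{BK,MT} has the unknown $(F,G/s_{22})$. This matrix is singular at the zeros of $s_{22}$, and its jump grows exponentially on $\Gamma_-$. We will clear the denominator and subtract a multiple of $F$ from the second column. The next theorem supplies that multiple.

\begin{thm}\label{t:ext}
There exist a number $r_0>1$, a finite product $p(z)=\prod_j(1-\zeta_j/z)$ with $\zeta_j\in D$ and $|\zeta_j|>r_0$, a continuous function $B$ with compact support in $\oD$, and a continuous vector $\psi$ on the collar $\mathcal C=\{z\in\oD:|z|\le r_0\}$, such that
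\[
g=p\gamma\,\phi^0_{+,2}-B\,\phi^0_{-,1}
\]
has the following properties.
\begin{enumerate}
\item[(1)] On $\mathcal C$ we have $g=pa\psi$ and $\det(\phi^0_{-,1},\psi)=\gamma$. On $\Gamma$ we have $\psi=\phi^0_{-,2}$. On $|z|=r_0$ we have $a\ne0$.
\item[(2)] $\dbar\psi=q\,\phi^0_{-,1}$ for a scalar function $q$. Both $q$ and $\dbar B$ are bounded and vanish where $v>c$.
\item[(3)] Near each point of $\oD\setminus\Gamma$ with $v>c$ we have $g=h\ell$, where $h$ is a scalar and $\ell$ is a nowhere vanishing vector, both holomorphic in $D$ and continuous up to $\partial D$.
\end{enumerate}
In case (A), $p=1$. In case (B), the $\zeta_j$ are poles of the continuation of $s_{12}$.
\end{thm}

\begin{proof}[Proof:]
\emph{Case (A).} The smooth function $\gamma s_{12}$ on $\Gamma$ vanishes for $\eta\ge\pi/2$, and $\gamma$ has a simple zero at $z=i$. So $s_{12}$ is smooth on $\Gamma$. By \eqref{sym}, $\phi_{-,2}(i)=\nu(i)\phi_{-,1}(i)$. Hence $a(i)$ is a multiple of $(\gamma s_{12})(i)=0$, and $s_{22}=a/\gamma$ is continuous on $\oD$. For $z\in\Gamma$, one of $z$ and $-1/z$ lies in $\overline{\Gamma_-}$. Therefore \eqref{symS} gives
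\[
|s_{22}(z)\,s_{22}(-1/z)|=1,\qquad z\in\Gamma .
\]
Choose $r_0$ so that $s_{22}\ne0$ on $\mathcal C$, and a smooth cutoff $\chi(r)$ with compact support, equal to $1$ on $[1,r_0]$. For $z=re^{i\eta}$ put
\[
p=1,\qquad B=\gamma(z)\chi(r)s_{12}(e^{i\eta}),\qquad \psi=\frac{\phi^0_{+,2}(z)-s_{12}(e^{i\eta})\phi^0_{-,1}(z)}{s_{22}(z)} .
\]
Property (1) follows from \eqref{scat}. The factor $s_{12}(e^{i\eta})$ vanishes for $\eta\ge\pi/2$, and this sector contains $\{v>c\}$. This gives (2), and also (3) with $g=\gamma\phi^0_{+,2}$.

\emph{Case (B).} The set $\Omega_{c'}\cap\mathcal S_\alpha$ is connected, because for each $\xi$ its section is an interval of $\eta$ ending at $\pi$. On it the continuation of $s_{12}$ agrees with the one from Theorem \ref{t:jost}(4). Thus $b=\gamma s_{12}$ is defined on $\mathcal U=\mathcal S_\alpha\cup\Omega_{c'}$. It is meromorphic in $\mathcal U\cap D$, and it is continuous and finite on $\mathcal S_\alpha$.

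The set $\mathcal U$ is a neighborhood in $\oD$ of the compact set $\Gamma\cup\overline{\Omega_c}$. Let $\zeta_j$ be the finitely many poles of $b$ in this compact set, repeated according to order. Choose a smooth cutoff $\chi$ with compact support in $\mathcal U$, equal to $1$ near $\Gamma\cup\overline{\Omega_c}$ and to $0$ near $\overline{\Omega_c'}$, whose support contains no other pole. Choose $r_0$ so that $\mathcal C\subset\mathcal S_\alpha\cap\{\chi=1\}$ and $a\ne0$ on $|z|=r_0$. Put
\[
B=p\chi b,\qquad \psi=\phi^0_{-,2}.
\]
By \eqref{scat}, $g=pa\phi^0_{-,2}$ on $\mathcal S_\alpha\cap\{\chi=1\}$. This gives (1). Property (2) holds with $q=0$ and $\dbar B=pb\,\dbar\chi$.

At a point of $D$ with $v>c$, the vector $g$ is holomorphic and not identically zero, so (3) is clear. At a real point with $v>c$, we have either $g=pa\phi^0_{-,2}$ or $g=p\gamma\phi^0_{+,2}$ nearby, and (3) holds again.
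\end{proof}

The regularized unknown is
\begin{equation}\label{M}
M=(F,\widetilde G),\qquad \widetilde G=\Psi g\,e^{i\theta}=p\gamma G-Be^{2i\theta}F,\qquad \det M=\Delta(z):=p\gamma a .
\end{equation}
It is continuous on $\oD$ and has no poles. To express the jump on $\Gamma$, we define a vector $H$ on the half-annulus $\mathcal A=\{\im z\ge0,\ 1/r_0\le|z|\le r_0\}$ by
\begin{equation}\label{H}
H(z)=\Psi\psi\,e^{i\theta}\quad(|z|\ge1),\qquad H(z)=\nu(z)F(-1/z)\quad(|z|\le1).
\end{equation}
By \eqref{sym} the two definitions agree on $\Gamma$. By Theorem \ref{t:ext},
\begin{equation}\label{dbar}
\widetilde G=paH\ \text{ and }\ \det(F,H)=\gamma\ \text{ on }\mathcal C,\qquad \dbar\widetilde G=-(\dbar B)e^{2i\theta}F,\qquad \dbar H=qe^{2i\theta}F,
\end{equation}
where $q=0$ for $|z|<1$.

\subsection{Uniform bounds}

\begin{thm}\label{t:bd}
Let $I$ be a compact interval. For $x\in I$ and all large $t$ we have $|M|\le C$ on $\oD$ and $|H|\le C$ on $\mathcal A$. Moreover, $\widetilde G$ and $H$ differ from holomorphic functions by terms that tend to zero uniformly as $t\to\infty$.
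\end{thm}

\begin{proof}[Proof:]
Put $N=\max(2,\max_\Gamma|F|)$, so that $|F|\le N$ on $\oD$. Let $K$ be the bounded set where $\dbar B\neq0$ or $q\ne0$. It lies in $\{v\le c\}$, so $\im\omega>0$ almost everywhere on $K$. By dominated convergence,
\[
\varepsilon=\varepsilon(t):=\sup_{x\in I}\|e^{2i\theta}\|_{L^3(K)}\to0 .
\]
The Cauchy transform $f\mapsto-\frac1\pi\int_K f(\zeta)(\zeta-z)^{-1}dA(\zeta)$ inverts $\dbar$ and maps $L^3(K)$ boundedly into the bounded continuous functions. By \eqref{dbar},
\begin{equation}\label{hol}
\widetilde G=\widetilde G_h+O(\varepsilon N),\qquad H=H_h+O(\varepsilon N),
\end{equation}
where $\widetilde G_h$ and $H_h$ are bounded, continuous, and holomorphic in the interiors of $\oD$ and $\mathcal A$, respectively.

Let $\varpi<1$ be the maximum, over the arc $|z|=r_0$, of the harmonic measure of $\Gamma$ in $D$. On $\R_1$, unitarity of $\Psi$ gives $|F|\le\sqrt2$ and $|\widetilde G|=|g|\le C$. On $\Gamma$, \eqref{H} and \eqref{dbar} give $|\widetilde G|\le CN$. We apply the two-constants theorem to $F$ and $\widetilde G_h$. For $\varepsilon\le1$ and $|z|=r_0$ it yields
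\[
|F|\le CN^\varpi,\qquad |\widetilde G|\le C(1+\varepsilon N)^{1-\varpi}N^\varpi+C\varepsilon N\le C\big(N^\varpi+\varepsilon^{1-\varpi}N\big).
\]

These estimates control $H$ on $\partial\mathcal A$. On the outer arc, $H=\widetilde G/(pa)$ and $pa\ne0$. On the inner arc, $H=\nu F(-1/z)$. On the two real segments, $|H|\le C$ by unitarity. The maximum principle for $H_h$ therefore gives $|H|\le C(N^\varpi+\varepsilon^{1-\varpi}N)$ on all of $\mathcal A$. Since $|H(z)|=|F(-1/z)|$ on $\Gamma$, we conclude that
\[
N\le C\big(N^\varpi+\varepsilon^{1-\varpi}N\big).
\]
For large $t$ the last term can be absorbed, and $N\le C$. The bounds for $F$ and $H$ follow. The bound for $\widetilde G$ follows from \eqref{hol} and the maximum principle.
\end{proof}

\subsection{Disappearance of the poles and of the jump}

Take $x_n\in I$ and $t_n\to\infty$. By Theorem \ref{t:bd} and Montel's theorem, along a subsequence $M$ and $H$ converge locally uniformly in the interiors of their domains. The limits $M_\infty=(F_\infty,\widetilde G_\infty)$ and $H_\infty$ are bounded and holomorphic, and $\det M_\infty=\Delta$. Put
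\[
P_\infty=M_\infty\sigma_3M_\infty^{-1},\qquad Q_\infty=\lambda P_\infty .
\]
A priori these matrices may be singular at all zeros of $\Delta$. The only zeros that we exclude are those that are stationary in the laboratory frame:
\begin{equation}\label{nost}
\Delta(z)\ne0\quad\text{for all }z\in\oD\setminus\Gamma\text{ with }v(z)=c .
\end{equation}

We use one standard fact \cite{Ga}. If uniformly bounded holomorphic functions on a half-disc converge pointwise, then their boundary values on the diameter converge weak-$*$ in $L^\infty$ to those of the limit.

\begin{thm}\label{t:ent}
Under \eqref{nost}, $Q_\infty$ extends to an entire function of $\kappa$, and $Q_\infty(\kappa^*)^\dagger=Q_\infty(\kappa)$.
\end{thm}

\begin{proof}[Proof:]
\emph{Step 1: points $z_0\in\oD\setminus\Gamma$ with $v(z_0)\ne c$.} Put
\[
\epsilon=1,\ \ (y,y')=(\phi^0_{-,1},g)\ \text{ if }v(z_0)<c;\qquad \epsilon=-1,\ \ (y,y')=(g,\phi^0_{-,1})\ \text{ if }v(z_0)>c .
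\]
Let $\mathcal N$ be a small closed disc about $z_0$, or a half-disc if $z_0$ is real. We choose it so that $v\ne c$ on $\mathcal N$ and $\Delta\ne0$ on the circular part of $\partial\mathcal N$. At $(x_n,t_n)$ the factor $e^{2i\epsilon\theta}$ is then uniformly bounded on $\mathcal N$ and tends to zero in its interior.

Write $y=h\ell$ as in Theorem \ref{t:ext}(3), with $h=1$ if $\epsilon=1$. After shrinking $\mathcal N$, one component of $\ell$ has no zero there. So there is a vector $k$, holomorphic inside $\mathcal N$ and continuous on it, with $\det(\ell,k)=1$. Then $y'=f\ell+h'k$ with continuous scalars $f,h'$, and $hh'=\epsilon\Delta$. At $(x_n,t_n)$ define
\[
\ell_n=\Psi\ell\,e^{-i\epsilon\theta},\qquad k_n=\Psi k\,e^{i\epsilon\theta},\qquad \det(\ell_n,k_n)=1 .
\]
The two columns of $M$ are
\begin{equation}\label{cols}
h\ell_n\qquad\text{and}\qquad fe^{2i\epsilon\theta}\ell_n+h'k_n ,
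\end{equation}
in this order if $\epsilon=1$ and in the opposite order if $\epsilon=-1$.

By \eqref{cols} and Theorem \ref{t:bd}, $\ell_n$ and $k_n$ are uniformly bounded on the circular part of $\partial\mathcal N$. On the real part they are uniformly bounded by unitarity. Being holomorphic, they are uniformly bounded on $\mathcal N$. Along a further subsequence they converge to $\ell_\infty,k_\infty$ with $\det(\ell_\infty,k_\infty)=1$. By \eqref{cols} the columns of $M_\infty$ are $h\ell_\infty$ and $h'k_\infty$. Hence
\begin{equation}\label{Ploc}
P_\infty=\epsilon\,(\ell_\infty,k_\infty)\,\sigma_3\,(\ell_\infty,k_\infty)^{-1}
\end{equation}
is bounded and holomorphic inside $\mathcal N$, whatever zeros $\Delta$ has there.

Now let $z_0$ be real. On the diameter of $\mathcal N$ write $k=f_1\ell+|\ell|^{-2}\ell^\sharp$, with $f_1$ continuous. Since $\Psi\in SU(2)$ and $\theta$ is real there,
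\[
k_n=f_1e^{2i\epsilon\theta}\ell_n+|\ell|^{-2}\ell_n^\sharp .
\]
The functions $e^{2i\epsilon\theta}\ell_n$ are uniformly bounded and holomorphic, and tend to zero inside $\mathcal N$. So they tend to zero weak-$*$ on the diameter. Thus $k_\infty=|\ell|^{-2}\ell_\infty^\sharp$ almost everywhere. The eigenvectors in \eqref{Ploc} are orthogonal, and $P_\infty$ is Hermitian almost everywhere on the diameter.

\emph{Step 2: points $z_0\in\oD\setminus\Gamma$ with $v(z_0)=c$.} Here $\Delta(z_0)\ne0$ by \eqref{nost}. So $P_\infty$ is bounded and holomorphic near $z_0$. At most two of these points are real.

\emph{Step 3: the cut.} By \eqref{H},
\[
F_\infty(z)=H_\infty(-1/z)/\nu(-1/z)\qquad\text{for }1<|z|<r_0 .
\]
This formula extends $F_\infty$ to a bounded holomorphic function inside $\mathcal A$. By \eqref{dbar} and the identity theorem, $\det(F_\infty,H_\infty)=\gamma$ there, and $P_\infty$ extends as
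\[
P_\infty=(F_\infty,H_\infty)\,\sigma_3\,(F_\infty,H_\infty)^{-1}.
\]
Since $\lambda=z\gamma/2$, the matrix $Q_\infty$ is bounded and holomorphic inside $\mathcal A$, including at $z=i$. The involution exchanges the two columns up to scalar factors. It therefore changes the signs of both $P_\infty$ and $\lambda$, and leaves $Q_\infty$ invariant. So $Q_\infty$ is a bounded holomorphic function of $\kappa$ in the half-ellipse that is the image of the interior of $\mathcal A$. This half-ellipse contains the cut $(0,i]$.

By the three steps, $Q_\infty$ is holomorphic for $\kappa\in\C^+$ and locally bounded up to the real axis. Its boundary values are Hermitian almost everywhere. The Schwarz reflection principle completes the proof.
\end{proof}

\subsection{Reconstruction formula for the potential}

\begin{thm}\label{t:suf}
Assume (A) or (B). Then $u$ and $u_x$ are bounded on $I\times[0,\infty)$ for every compact interval $I$. If \eqref{nost} also holds, then $u$ relaxes.
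\end{thm}

\begin{proof}[Proof:]
Choose $R>1$ so large that $B=0$ and $|\Delta|\ge1/2$ for $|\kappa|\ge R$. In this part of $\oD$ put
\[
Q=\lambda M\sigma_3M^{-1}=\lambda\,(F,G)\,\sigma_3\,(F,G)^{-1}.
\]
This matrix is holomorphic and satisfies $Q_x=[X,Q]$ and $Q^2=(\kappa^2+1)I$. Insert the expansions of Theorem \ref{t:jost}(1) into these two identities and compare powers of $\kappa$. For fixed $(x,t)$ we get
\begin{equation}\label{Qexp}
Q=\kappa\sigma_3+iU+\frac{Q_1}{\kappa}+O(\kappa^{-2}),\qquad Q_1=\frac12\sigma_3\big(1-|u|^2-U_x\big).
\end{equation}
All three coefficients are Hermitian.

For real $\kappa$ we have $G=s_{12}e^{2i\theta}F+s_{22}F^\sharp$, and $\gamma^{-1/2}(F,F^\sharp)$ is unitary. Hence
\begin{equation}\label{jump}
\|Q-Q^\dagger\|\le C|\kappa\,s_{12}|,\qquad \kappa\in\R,\ |\kappa|\ge R .
\end{equation}
The right side is integrable and independent of $(x,t)$.

Define $Q(\kappa)=Q(\kappa^*)^\dagger$ in the lower half-plane, where \eqref{Qexp} then holds as well. Cauchy's theorem, applied in both half-planes, gives the reconstruction formula
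\begin{equation}\label{rec}
2\pi i\,Q_1(x,t)=\oint_{|\kappa|=R}Q\,d\kappa-\int_{\kappa\in\R,\ |\kappa|>R}(Q-Q^\dagger)\,d\kappa .
\end{equation}
In the last integral $Q$ is the boundary value from above. By Theorem \ref{t:bd} and \eqref{jump}, the right side is bounded for $x\in I$ and large $t$. This proves the first claim.

Assume \eqref{nost}. Take any $x_n\in I$ and $t_n\to\infty$, and pass to a subsequence as in Section 4.3. By bounded convergence the first integral in \eqref{rec} tends to $\oint Q_\infty\,d\kappa$, which is zero by Theorem \ref{t:ent}. On bounded real intervals in $|\kappa|>R$, the matrix $Q-Q^\dagger$ tends weak-$*$ to $Q_\infty-Q_\infty^\dagger=0$. With \eqref{jump}, this shows that the second integral tends to zero. So $Q_1(x_n,t_n)\to0$ along a subsequence of every such sequence. By \eqref{Qexp} this is \eqref{strong}.
\end{proof}

\section{The critical velocity and soliton solutions}

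We now combine the two directions.

\subsection{Criteria for relaxation}

Let
\[
\mathcal E_0=\{v(z):\ z\in\oD\setminus\Gamma,\ s_{22}(z)=0\}
\]
be the set of velocities of the poles and of the real spectral singularities. It has measure zero, since the zeros in $D$ are countable, the real zeros have measure zero, and $v$ is smooth on $\R_1\setminus\{\pm1\}$.

\begin{thm}\label{t:all}
For every Schwartz datum the following are equivalent.
\begin{enumerate}
\item[(1)] The solution relaxes weakly for at least one $c\in[0,c_*)$.
\item[(2)] $s_{12}=0$ on $\Gamma_-$.
\item[(3)] The solution relaxes for every $c\ge0$ outside the null set $\mathcal E_0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof:]
Theorem \ref{t:nec}(1) shows that (1) implies (2). Under (2) we are in case (A), where $p=1$, so \eqref{nost} holds for $c\notin\mathcal E_0$. Theorem \ref{t:suf} then gives (3). Finally, (3) implies (1) because $\mathcal E_0$ has measure zero.
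\end{proof}

For a datum satisfying \eqref{exp}, define the \emph{critical velocity}
\begin{equation}\label{V}
V=\begin{cases}0,&\text{if }s_{12}=0\text{ on }\Gamma_-,\\ \inf\{c\ge c_*:\ s_{12}\text{ continues to }\Omega_c\},&\text{otherwise.}\end{cases}
\end{equation}
It is finite, because $\Omega_c\subset\mathcal S_\alpha$ for large $c$. If $V=0$, put $\mathcal E=\mathcal E_0$. If $V>0$, let $\mathcal E$ consist of $\mathcal E_0$ and the countably many values $v(\zeta)$, where $\zeta$ is a pole of the continuation of $s_{12}$ to $\bigcup_{c>V}\Omega_c$.

\begin{thm}\label{t:V}
Let a Schwartz datum satisfy \eqref{exp} for some $\alpha>0$.
\begin{enumerate}
\item[(1)] If $0\le c<V$, the solution does not relax, even weakly.
\item[(2)] If $c>V$, then $u$ and $u_x$ are bounded on $I\times[0,\infty)$ for every compact interval $I$. If also $c\notin\mathcal E$, the solution relaxes.
\item[(3)] The set $\mathcal E$ has measure zero. If the datum decays exponentially at both ends, then $\mathcal E\cap[V+\delta,\infty)$ is finite for every $\delta>0$.
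\end{enumerate}
\end{thm}

\begin{proof}[Proof:]
(1) Suppose that $u$ relaxes weakly. If $c<c_*$, Theorem \ref{t:nec}(1) gives $V=0$. If $c\ge c_*$, Theorem \ref{t:nec}(2) gives $V\le c$. Both contradict $c<V$.

(2) We are in case (A) if $V=0$, and in case (B) if $V>0$. For $c\notin\mathcal E$, neither $a$ nor $p$ vanishes where $v=c$. So Theorem \ref{t:suf} applies.

(3) The first statement is clear. With decay at both ends, $a$ is holomorphic near $\oD$ and tends to $1$ at infinity. So it has finitely many zeros in $\oD$. If $V>0$, the poles of the continuation with $v\ge V+\delta$ lie in the compact set $\overline{\Omega_{V+\delta}}$. They are finite in number, as in the proof of Theorem \ref{t:ext}.
\end{proof}

\begin{rem}
An exceptional set cannot be avoided. The one-soliton solution with a simple pole $z_1$ is a time-periodic breather at rest when $c=v(z_1)$, and then it does not relax.
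\end{rem}

\begin{rem}
By \eqref{scat}, $s_{12}$ continues to $\Omega_c$ exactly when $\phi^0_{-,2}$ does. The latter vector depends only on the datum for $x<0$. Changing the datum on a compact set multiplies it by an entire unimodular matrix. So the infimum in \eqref{V} is determined by the upstream tail alone.
\end{rem}

\subsection{Reflectionless potentials, trace formula and ``theta'' condition}

The next theorem characterizes the soliton solutions by their dynamics.

\begin{thm}\label{t:sol}
Let a Schwartz datum decay exponentially at both ends. Its solution relaxes weakly for some $c\in[0,c_*)$ if and only if $s_{12}=s_{21}=0$ on $\Sigma$. In that case there are no spectral singularities, $s_{22}$ has finitely many zeros $z_1,\dots,z_N$ in $D$, of orders $m_1,\dots,m_N$, and
\begin{equation}\label{trace}
s_{22}(z)=\prod_{n=1}^N\left[\frac{(z-z_n)(z+1/z_n^*)}{(z-z_n^*)(z+1/z_n)}\right]^{m_n},\qquad \arg\frac{u_+}{u_-}=4\sum_{n=1}^Nm_n\arg z_n\pmod{2\pi}.
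\end{equation}
\end{thm}

\begin{proof}[Proof:]
By Theorem \ref{t:jost}(4), $\gamma s_{12}$ is holomorphic near the connected set $\Sigma$. So it vanishes on $\Gamma_-$ if and only if it vanishes on $\Sigma$. The equivalence follows from Theorem \ref{t:all} and \eqref{symS}.

In the reflectionless case $s_{11}s_{22}=1$ on $\Sigma$. The proof of Theorem \ref{t:ext} shows that $s_{22}$ is regular and nonzero at $z=i$, and \eqref{symS} gives the same at $z=-i$. By \eqref{symS}, $s_{22}$ then extends meromorphically to the sphere, with $s_{22}(\infty)=1$ and $s_{22}(0)=u_+/u_-$. Its zeros are $z_n$ and $-1/z_n^*$, and its poles are $z_n^*$ and $-1/z_n$, all of order $m_n$. This gives the product. Setting $z=0$ gives the second formula.
\end{proof}

For these data the RHP has no jump and reduces to linear algebra. They are the solutions constructed in \cite{BK,PB,MT} for simple and double poles, and in \cite{YTL} for higher orders. Formulae \eqref{trace} are the familiar ones. What is new is that no other exponentially localized solution relaxes at any velocity below $c_*$.

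\subsection{Possible values of the critical velocity}

Fronts that invade an unstable state are known to move faster when the initial tail decays slowly \cite{vS}. We use this mechanism to show that \eqref{V} takes every admissible value. By \eqref{vel}, for $c\ge c_*$,
\[
\beta(c):=\sup_{\Omega_c}\im\lambda=\max_{0\le\xi\le\sqrt2}\ \frac\xi2\Big(1-\frac{c^2\xi^2}{4(\xi^2+2)^2}\Big)_+^{1/2}.
\]
This function is continuous and decreases strictly to $0$.

\begin{thm}\label{t:val}
Let $c_0\ge c_*$. If \eqref{exp} holds with $\alpha=2\beta(c_0)$, then $V\le c_0$. There are such data with $V=c_0$.
\end{thm}

\begin{proof}[Proof:]
The inequality follows from $\Omega_{c_0}\subset\mathcal S_\alpha$. For $c_*\le c<c_0$ the lobe $\Omega_c$ meets the curve $\Lambda=\{z\in D:\im\lambda=\alpha/2\}$. So it is enough to find a datum for which $s_{12}$ has no meromorphic continuation across any point of $\Lambda$. For such a datum $s_{12}$ cannot vanish identically on $\Gamma_-$ either.

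Let $\mathcal F$ be the Fr\'echet space of smooth functions $f$ supported in $x\le0$ with $e^{-\alpha x}f^{(j)}\in L^2$ for all $j$. Compactly supported functions are dense in $\mathcal F$. For the datum $1+f$, let $m_f(z)$ be the ratio of the two components of $\phi^0_{-,2}$. It is a holomorphic map of $\mathcal S_\alpha\cap D$ to the sphere, and for each $z$ it depends continuously on $f$.

For a disc $\mathcal D\subset D$ centered on $\Lambda$ and an integer $n$, let $Z(\mathcal D,n)$ be the set of $f$ for which $m_f$ extends from $\mathcal D\cap\mathcal S_\alpha$ to $\mathcal D$ with spherical derivative at most $n$. It is closed by Marty's theorem. By \eqref{scat}, a countable union of such sets contains every $f$ for which $s_{12}$ continues across some point of $\Lambda$. By Baire's theorem, it remains to show that each $Z(\mathcal D,n)$ has empty interior.

Suppose that a compactly supported $f$ is an interior point. Fix a real nonzero $w\in C_c^\infty(-1,0)$ and put
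\[
f_L=f+\delta_L\,w(\cdot+L),\qquad \delta_L=L^{-1}e^{-\alpha L}.
\]
Then $f_L\to f$ in $\mathcal F$ as $L\to\infty$. For compactly supported perturbations, $\phi^0_-$ is holomorphic in all of $D$. First-order perturbation theory across the translated bump gives, for fixed $z\in D$ and large $L$,
\[
\phi^0_{-,2}[f_L]=(1+O(\delta_L))\,\phi^0_{-,2}[f]+\delta_Le^{-2i\lambda L}\big(\hat w(z)+O(\delta_L)\big)\,\phi^0_{-,1}[f],
\]
where
\[
\hat w(z)=\frac{1-z^{-2}}{\gamma}\int w(y)e^{2i\lambda y}\,dy\not\equiv0 .
\]
Here $|\delta_Le^{-2i\lambda L}|=L^{-1}e^{(2\im\lambda-\alpha)L}$. So $m_{f_L}\to m_f$ where $\im\lambda<\alpha/2$. Where $\im\lambda>\alpha/2$ and $\hat w\ne0$, it tends instead to the ratio of the components of $\phi^0_{-,1}[f]$.

But $f_L\in Z(\mathcal D,n)$ for large $L$, so these maps form a normal family on $\mathcal D$. By the identity theorem the two ratios coincide on $\mathcal D$. This contradicts $\det\phi^0_-=\gamma\ne0$.
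\end{proof}

\section{Conclusions and discussions}

We have determined the role of the group velocity $c$ in the NLSLab equation with NZBCs. For a Schwartz datum, the solution relaxes either at no velocity below $4\sqrt2$ or at almost every velocity, and the deciding condition is that $s_{12}$ vanish on $\Gamma_-$. For a datum with an exponentially decaying upstream tail, the transition from absolute to convective instability occurs exactly at the velocity \eqref{V}, which can be $0$ or any number in $[4\sqrt2,\infty)$. For a general amplitude $u_0$, all velocities are multiplied by $u_0$. The proofs allow any number of poles of any order, as well as spectral singularities, because the local frames of Section 4.3 replace the residue conditions.

Some questions are not answered here. The method gives no rate of convergence and does not identify the limiting phase; under stronger hypotheses both are known from \cite{BM}. Relaxation at the threshold $c=V>0$ and at velocities in the null set $\mathcal E$ is left undecided. Finally, if the upstream tail is not exponentially small, $s_{12}$ does not vanish on $\Gamma_-$, and $c\ge4\sqrt2$, we have proved only the necessary condition of Theorem \ref{t:nec}(2).

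\end{document}
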